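\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\blow}[2]{#1(\!(#2)\!)}
\newcommand{\multiset}[1]{\{\!\{#1\}\!\}}
\newcommand{\rep}[2]{{#1}^{(#2)}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\bpf}[1][Proof.]{\smallskip\noindent\textit{#1} }
\newcommand{\epf}{\nolinebreak\hfill$\blacksquare$\medskip}
\newcommand{\bcpf}{\bpf[Proof of Claim.]}
\newcommand{\ecpf}{\nolinebreak\hfill$\square$\medskip}
\setlist[enumerate]{label=(\alph*)}

\begin{document}

\title{\bf\Large Finite Forbidden Families for Arbitrary Mixed Patterns:\\ Exact Tur\'an Numbers and Linear Stability}
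\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Pikhurko proved that the largest $r$-graphs built from finitely many minimal patterns by blowups and recursion are exactly the extremal $r$-graphs of some finite forbidden family. They left open whether minimality is needed. We show that it is not. We also strengthen their stability statement: for all $n$ and $t$, every $n$-vertex $r$-graph that avoids the family and is $t$ edges short of the maximum can be turned into one of the constructions by at most $(1+\e)t$ edits. If the patterns have at most $m$ parts, then it suffices to forbid $r$-graphs with at most $(m/\e)^{O_r(m)}$ vertices.

Both results follow from a removal theorem with relative error. If every small subgraph of an $r$-graph $G$ embeds into a construction, then some construction $H$ on the same vertex set satisfies $|G\setminus H|\le \e\,|H\setminus G|$. The proof uses no regularity lemma.
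\end{abstract}

\section{Introduction}

\subsection{Tur\'an problem}

Let $r\ge2$. We identify an \textbf{$r$-graph} $G$ with its set of edges, which are $r$-subsets of a finite vertex set $V(G)$. We call $G$ \textbf{$\C F$-free} if it has no subgraph isomorphic to a member of the family~$\C F$. The largest size of an $\C F$-free $r$-graph with $n$ vertices is the \textbf{Tur\'an number} $\ex(n,\C F)$, and the limit of $\ex(n,\C F)/\binom nr$ is the \textbf{Tur\'an density} $\pi(\C F)$. See~\cite{Keevash} for a survey.

For $r\ge3$, few Tur\'an problems have been solved, and much of what is known about their possible answers comes from reversing the question. One starts with a class of constructions and asks whether finitely many forbidden subgraphs single out its largest members. Pikhurko~\cite{PI14} proved that this is so for the recursive blowups of any one minimal pattern. His theorem yields finite families whose densities are irrational~\cite{PI14}, and even of arbitrarily large algebraic degree~\cite{LP23}. Liu and Pikhurko~\cite{LP25} extended it to mixtures of finitely many minimal patterns and added a stability statement. Other Tur\'an problems with several essentially different near-extremal constructions appear in~\cite{HLLMZ,LiLiu1,LM22}, and Li and Liu~\cite{LiLiu2} recently showed that suitably designed finite families can encode arbitrary computations.

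In this paper we remove the minimality assumption from the theorems of~\cite{LP25,PI14}, obtain a linear stability bound with an almost optimal constant, and bound the order of the forbidden $r$-graphs.

\subsection{Patterns}

We use the definitions of~\cite{LP25,PI14}. An \textbf{($r$-graph) pattern} $P=(m,E,R)$ consists of a positive integer~$m$, a family $E$ of $r$-multisets on $[m]\coloneqq\{1,\dots,m\}$, and a set $R\subseteq[m]$ of \textbf{recursive} indices. By convention, no member of $E$ consists of $r$ copies of a recursive index. Let $V=V_1\cup\dots\cup V_m$ be a partition; empty parts are always allowed. The \textbf{profile} of an $r$-set $e\subseteq V$ is the multiset in which each $j\in[m]$ occurs $|e\cap V_j|$ times. The \textbf{blowup} $\blow{E}{V_1,\dots,V_m}$ is formed by the $r$-sets whose profiles lie in~$E$.

Let $P_I=\{P_i: i\in I\}$ be a non-empty collection of patterns, where $P_i=(m_i,E_i,R_i)$.

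\begin{definition}\label{def:mix}
The \textbf{$P_I$-mixing constructions} on a finite set $V$ are defined by induction on~$|V|$. They are the edgeless $r$-graph on $V$ and all $r$-graphs
\[
 \blow{E_i}{V_1,\dots,V_{m_i}}\cup\bigcup_{j\in R_i}H_j,
\]
where $i\in I$, the sets $V_1,\dots,V_{m_i}$ partition $V$, and, for each $j\in R_i$, we have that $V_j\ne V$ and $H_j$ is a $P_I$-mixing construction on~$V_j$.
\end{definition}

We write $\Sigma P_I$ for the class of all these $r$-graphs and $\Lambda_{P_I}(n)$ for the largest size of an $n$-vertex member of $\Sigma P_I$. The limit $\lambda_{P_I}$ of $\Lambda_{P_I}(n)/\binom nr$ is the \textbf{Lagrangian} of~$P_I$. For a single pattern $P$ we write $\Lambda_P$ and~$\lambda_P$. The pattern $P$ is \textbf{minimal} if deleting any index, together with the multisets that contain it, strictly decreases the Lagrangian. Finally, let $\C F_M$ consist of all $r$-graphs with at most $M$ vertices that embed into no member of~$\Sigma P_I$. Up to isomorphism, this is a finite family.

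The main theorem of Liu and Pikhurko~\cite{LP25} concerns the case when $r\ge3$, $I$ is finite and every $P_i$ is minimal. It provides an integer $M$ for which the maximum $\C F_M$-free $r$-graphs are the maximum $P_I$-mixing constructions, and every $\C F_M$-free $r$-graph with $n$ vertices and $\Lambda_{P_I}(n)-o(n^r)$ edges is within $o(n^r)$ edits of a $P_I$-mixing construction. The integer $M$ comes from the Strong Removal Lemma of R\"odl and Schacht~\cite{RS09}, and no bound on it is given.

The concluding remarks of~\cite{LP25} raise the question of whether minimality can be dropped. Hou, Li, Liu, Mubayi and Zhang~\cite{HLLMZ} had treated a single non-minimal pattern with no recursive indices and no repeated elements in its multisets. One cannot simply pass to minimal subpatterns: this preserves the Lagrangian, but it may change both the function $\Lambda_{P_I}$ and the extremal constructions (see Section~\ref{se:examples}). Our main result answers the question in full.

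\begin{theorem}\label{th:main}
For every $r\ge2$ there is a constant $C$ with the following property. Let $P_I$ be any finite collection of $r$-graph patterns, and let $m\ge2$ be an integer with $m_i\le m$ for all $i\in I$. Let $0<\e\le1$ and $M\ge(m/\e)^{Cm}$. Then the following hold for every positive integer~$n$.
\begin{enumerate}
\item\label{it:exact} We have $\ex(n,\C F_M)=\Lambda_{P_I}(n)$, and the maximum $\C F_M$-free $r$-graphs on $n$ vertices are exactly the maximum $P_I$-mixing constructions on $n$ vertices.
\item\label{it:stab} For every $\C F_M$-free $r$-graph $G$ on $n$ vertices there is $H\in\Sigma P_I$ on $V(G)$ such that
\[
 |G\bigtriangleup H|\le(1+\e)\big(\ex(n,\C F_M)-|G|\big).
\]
\end{enumerate}
If all the sets $R_i$ are empty, then $M\ge(m/\e)^C$ suffices.
\end{theorem}

The case $\e=1$ already contains both parts of the theorem of Liu and Pikhurko. Part~\ref{it:stab} and the bound on $M$ strengthen that theorem for minimal patterns too. Linear stability bounds were known for various specific problems, for example for cliques in graphs~\cite{Furedi}; see also the notions of local and perfect stability in~\cite{NY17,PST19}. The factor $1+\e$ cannot be replaced by a constant smaller than~$1$ (Section~\ref{se:examples}), and the finiteness of $I$ cannot be dropped (Section~\ref{se:conclusion}).

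\subsection{Removal with relative error}

The Strong Removal Lemma implies that, for large $M$, every $\C F_M$-free $r$-graph on $n$ vertices is contained in a $P_I$-mixing construction apart from at most $\e n^r$ edges. Such an error is too large for exact results. We show that $n^r$ can be replaced by the number of edges of the construction that the given $r$-graph misses.

\begin{theorem}\label{th:removal}
For every $r\ge2$ there is a constant $C$ with the following property. Let $P_I$, $m$ and $\e$ be as in Theorem~\ref{th:main} and let $M\ge(m/\e)^{Cm}$. Then for every $\C F_M$-free $r$-graph $G$ there is $H\in\Sigma P_I$ on $V(G)$ such that
\[
 |G\setminus H|\le\e\,|H\setminus G|.
\]
If all the sets $R_i$ are empty, then $M\ge(m/\e)^C$ suffices.
\end{theorem}

Nothing is assumed here about the order, the size or the degrees of~$G$. For fixed $P_I$ the bound on $M$ is polynomial in $1/\e$, which is best possible apart from the exponent. Theorem~\ref{th:main} follows from Theorem~\ref{th:removal} by a short calculation.

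A comparison between these two kinds of edges is also central to~\cite{LP25,PI14}. There it is made for one level of the recursion, for minimal patterns, and for $r$-graphs of almost extremal minimum degree. Theorem~\ref{th:removal} is closer in form to the results of Chudnovsky, Seymour and Sullivan~\cite{CSS} and of Fox, Keevash and Sudakov~\cite{FKS}. They bound the number of arcs whose removal makes a digraph without short directed cycles acyclic in terms of the number of non-adjacent pairs.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{se:notation} contains notation and examples. We prove Theorems~\ref{th:main} and~\ref{th:removal} in Section~\ref{se:proof} and close with some remarks in Section~\ref{se:conclusion}.

\section{Notation}\label{se:notation}

We write $\multiset{c_1,\dots,c_r}$ for a multiset and $\rep jk$ for $k$ copies of~$j$. A \textbf{construction} always means a $P_I$-mixing construction. The partition $V_1\cup\dots\cup V_{m_i}$ in Definition~\ref{def:mix} is its \textbf{bottom partition}, and the parts $V_j$ with $j\in R_i$ are \textbf{recursive}.

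\subsection{Hypergraphs}

For an $r$-graph $G$ and a set $W\subseteq V(G)$, we let $G[W]$ be the induced subgraph and $d_W(v)$ the degree of $v$ in $G[W]$. A \textbf{box} is a product $C_1\times\dots\times C_r$ of vertex sets, not necessarily disjoint, and its \textbf{volume} is $|C_1|\cdots|C_r|$. An $r$-set \textbf{lies in} this box if its vertices can be ordered as $v_1,\dots,v_r$ with $v_s\in C_s$ for all~$s$.

Given a probability distribution $\mu$ on $V(G)$, the \textbf{weight} of an $r$-set $e$ is $w(e)\coloneqq\prod_{v\in e}\mu(v)$. The weight of a family of $r$-sets is the sum of the weights of its members.

\subsection{Colourings and lists}

We also refer to the indices of a pattern $P_i$ as \textbf{colours}. An $r$-multiset on $[m_i]$ is \textbf{allowed} if it belongs to $E_i$ or equals $\multiset{\rep jr}$ for some $j\in R_i$. Thus every edge of a construction has an allowed profile with respect to the bottom partition.

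A \textbf{list assignment} $L$ for $P_i$ gives each vertex $v$ a non-empty set $L(v)\subseteq[m_i]$. A \textbf{choice} for an $r$-set $\{v_1,\dots,v_r\}$ is a multiset $\multiset{c_1,\dots,c_r}$ with $c_s\in L(v_s)$ for all~$s$. An $r$-set is \textbf{feasible} if some choice for it is allowed, and \textbf{unsafe} if some choice for it is not allowed. Note that an $r$-set can be both feasible and unsafe.

\subsection{Examples}\label{se:examples}

Let $E$ be the set of the five cyclic triangles of the regular tournament on $[5]$, and let $P=(5,E,[5])$. By substituting tournaments into the parts, we see that every construction is the $3$-graph of cyclic triangles of some tournament. It therefore has at most $(n^3-n)/24$ edges, with equality if and only if the tournament is regular. Using three or five equal parts at every step gives
\[
 \Lambda_P(n)=\frac{n^3-n}{24}\qquad\text{whenever $n=3^a5^b$}.
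\]
The subpattern $Q$ on the three indices of one edge already has Lagrangian~$1/4$. Hence $P$ is not minimal, and $Q$ is its only minimal subpattern with the same Lagrangian, up to isomorphism. A regular tournament built from $Q$ must have three equal bottom parts, so $\Lambda_Q(5^b)<\Lambda_P(5^b)$ for all $b\ge1$. Thus Theorem~\ref{th:main} for $P$ cannot be obtained by applying~\cite{LP25,PI14} to~$Q$.

For our second example, let the only pattern be $(r,\{[r]\},\emptyset)$. Its constructions are the complete $r$-partite $r$-graphs. If we delete one edge from a large maximum construction, then the result is not a construction. So no factor smaller than $1$ works in Theorem~\ref{th:main}\ref{it:stab}. Next, take a graph cycle of odd length $M+1$ or $M+2$, and form $G$ by adding the same $r-2$ new vertices to each of its edges. Then $G$ is $\C F_M$-free but not $r$-partite. Every construction $H$ on $V(G)$ satisfies $|G\setminus H|\ge1$ and $|H\setminus G|\le(M+r)^r$. Hence the conclusion of Theorem~\ref{th:removal} requires $M\ge\e^{-1/r}-r$.

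\section{Proofs of Theorems~\ref{th:main} and~\ref{th:removal}}\label{se:proof}

In~\cite{LP25,PI14}, minimality ensures that all bottom parts of a near-extremal construction of large minimum degree have linear size, and that a bounded rigid subgraph determines where each vertex belongs. Neither fact is available to us, so we do not try to identify a correct partition. Instead, we take a smallest counterexample $G$ to a strengthening of Theorem~\ref{th:removal} (Lemma~\ref{lm:key}) and a bottom partition with the smallest possible number $D$ of bad edges. Then we find a partition with fewer bad edges.

First, by induction, we continue the partition inside the recursive parts to a bounded depth, with $O(D)$ errors in total. Next, we sample vertices from a distribution that gives substantial mass to each of the resulting parts, however small, and to the vertices of a random bad edge. The sample embeds into a construction. From this we obtain lists of colours for which the unsafe edges have small total weight and almost all bad edges are feasible (Lemma~\ref{lm:lists}). The main task is to turn the bound on the \emph{weight} of the unsafe edges into a bound on their \emph{number}. We show that, after a small change to the lists, fewer than $D$ edges are unsafe. Any colouring from the lists then gives the required partition.

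\subsection{Assumptions and definitions}\label{se:assumptions}

We begin with two easy cases of Theorem~\ref{th:removal}. If all the sets $E_i$ are empty, then a single edge belongs to $\C F_M$, so $G$ is edgeless and we take $H=G$. If some $E_i$ contains $\multiset{\rep jr}$, or contains $\multiset{\rep j{r-1},k}$ with $j\in R_i$ and $k\ne j$, then every complete $r$-graph is a construction. (In the latter case, repeatedly put one vertex into part $k$ and all the others into part~$j$.) Then we let $H$ be complete.

So we assume that some $E_i$ is non-empty, that no $E_i$ contains a multiset $\multiset{\rep jr}$, and that
\begin{equation}\label{eq:star}
 \text{no $j\in R_i$ has multiplicity at least $r-1$ in a member of $E_i$.}
\end{equation}
We add the pattern $(1,\emptyset,\emptyset)$ to $P_I$. This does not change $\Sigma P_I$, and it gives a bottom partition to the edgeless constructions too. After discarding repeated patterns, we have $|I|\le m2^{m^r+m}$. Put
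\[
 \rho\coloneqq\frac{\e^2}{(2r)^{2r}},\qquad \gamma\coloneqq\frac\rho4,\qquad \tau\coloneqq\frac\gamma m,\qquad K\coloneqq\tau^{-3}.
\]
Let $N\coloneqq\tau^{-1}$ if all the sets $R_i$ are empty, and $N\coloneqq\tau^{-m}$ otherwise.

Let $G$ be an $r$-graph and let $W\subseteq V(G)$. The \textbf{surplus} of $W$ is
\[
 \sigma(W)\coloneqq\max\big\{\e\,|H\setminus G|-|G[W]\setminus H| : \text{$H$ is a construction on $W$}\big\}.
\]
Theorem~\ref{th:removal} says that $\sigma(V(G))\ge0$ if $G$ is $\C F_M$-free.

A \textbf{split} $T$ of $W$ consists of an index $i\in I$ and a partition $W=W_1\cup\dots\cup W_{m_i}$ with $|W_j|\le(1-\gamma)|W|$ for all $j\in R_i$. As in~\cite{LP25}, its sets of \textbf{absent} and \textbf{bad} edges are
\begin{align*}
 A(T)&\coloneqq\blow{E_i}{W_1,\dots,W_{m_i}}\setminus G,\\
 B(T)&\coloneqq\{e\in G[W]:\text{the profile of $e$ is not allowed}\}.
\end{align*}
Every set has a split, given by the pattern $(1,\emptyset,\emptyset)$. Let $\beta(W)$ be the minimum of $|B(T)|$ over all splits $T$ of~$W$. Finally, let
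\[
 Z(W)\coloneqq\{v\in W: d_W(v)<\rho|W|^{r-1}\},
\]
and call $W$ \textbf{reduced} if $|W|<2r$ or $Z(W)=\emptyset$. All these notions depend only on $G[W]$.

\subsection{Basic properties of constructions and of the surplus}

The first two parts of the next lemma are observations from~\cite{LP25,PI14}.

\begin{lemma}\label{lm:basic}
Let $H$ be a construction on a set $V$.
\begin{enumerate}
\item\label{it:her} Every induced subgraph of $H$ is a construction.
\item\label{it:double} Let $y\in V$ and let $X$ be a finite set disjoint from~$V$. Then some construction on $V\cup X$ contains $H$ and all the sets $(e\setminus\{y\})\cup\{x\}$ with $y\in e\in H$ and $x\in X$.
\item\label{it:dens} We have $\Lambda_{P_I}(n)\ge r^{-r}\binom nr$ for every $n\ge r$.
\end{enumerate}
\end{lemma}

\bpf For~\ref{it:her}, let $U\subseteq V$ and use induction on~$|V|$. If $U$ is contained in a recursive bottom part, apply induction to that part. Otherwise, restrict the bottom partition to $U$ and apply induction inside each recursive part. For~\ref{it:double}, add $X$ to every part that contains $y$, at every level of the recursion.

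For~\ref{it:dens}, take a multiset $\multiset{c_1,\dots,c_r}$ from some~$E_i$. Put each vertex independently into part $c_s$ for a uniformly random $s\in[r]$. Each $r$-set gets this profile with probability at least $r^{-r}$, so in some outcome at least $r^{-r}\binom nr$ sets have it. As the $c_s$ are not all equal, no part is the whole vertex set in this outcome.
\epf

By Part~\ref{it:her}, if $G$ is $\C F_M$-free and $|S|\le M$, then $G[S]$ is contained in a construction on~$S$.

\begin{lemma}\label{lm:surplus}
Let $G$ be an $r$-graph and let $W\subseteq V(G)$.
\begin{enumerate}
\item\label{it:split} Every split $T$ of $W$, with pattern $P_i$ and parts $W_1,\dots,W_{m_i}$, satisfies
\[
 \e|A(T)|+\sum_{j\in R_i}\sigma(W_j)\le\sigma(W)+|B(T)|.
\]
\item\label{it:clone} If $|W|\ge2r$, $X\subseteq W$ and $|X|\le|W|/2$, then
\[
 \sigma(W)\ge\sigma(W\setminus X)+\sum_{x\in X}\big(2\rho|W|^{r-1}-d_W(x)\big).
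\]
\item\label{it:core} There is a reduced set $W^\circ\subseteq W$ with $\sigma(W^\circ)+|G[W]\setminus G[W^\circ]|\le\sigma(W)$.
\item\label{it:low} If $\sigma(U)\ge0$ for all $U\subseteq W$, then $\rho\,|Z(W)|\,|W|^{r-1}\le3\sigma(W)+1$.
\end{enumerate}
\end{lemma}

\bpf For~\ref{it:split}, take the blowup given by $T$ and put a construction attaining $\sigma(W_j)$ into each recursive part~$W_j$. The result shows that $\sigma(W)\ge\e|A(T)|-|B(T)|+\sum_{j\in R_i}\sigma(W_j)$.

For~\ref{it:clone}, put $\omega(H)\coloneqq|H\cap G|+\e|H\setminus G|$, so that $\e|H|\le\omega(H)\le|H|$. For every set $U$, the maximum of $\omega$ over the constructions on $U$ equals $\sigma(U)+|G[U]|$. Let $H$ attain it for $U\coloneqq W\setminus X$. By Lemma~\ref{lm:basic}\ref{it:dens}, we have $|H|\ge\omega(H)\ge\e r^{-r}\binom{|U|}r$. So some vertex $y$ has degree in $H$ at least
\[
 \e r^{-r}\binom{|U|-1}{r-1}\ge\e r^{-r}\left(\frac{|W|}{2r}\right)^{r-1}\ge\frac{2\rho}\e\,|W|^{r-1}.
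\]
Lemma~\ref{lm:basic}\ref{it:double} gives a construction $H'$ on $W$ with $\omega(H')\ge\omega(H)+2\rho|X||W|^{r-1}$. It remains to note that $|G[W]|-|G[U]|\le\sum_{x\in X}d_W(x)$.

For~\ref{it:core}, suppose that $W$ is not reduced and take $x\in Z(W)$. By~\ref{it:clone}, we have $\sigma(W)\ge\sigma(W\setminus\{x\})+d_W(x)$. Delete $x$ and repeat until the remaining set is reduced.

Part~\ref{it:low} holds if $|W|<2r$, since then $\rho|W|^r\le1$. Otherwise, apply~\ref{it:clone} to a set $X\subseteq Z(W)$ of size $\min\{|Z(W)|,\lfloor|W|/2\rfloor\}\ge|Z(W)|/3$. This gives $\sigma(W)\ge\rho|X||W|^{r-1}$.
\epf

We fix one set $W^\circ$ as in Part~\ref{it:core} for each $W$, with $W^\circ=W$ if $W$ is reduced.

\subsection{From small subgraphs to lists}

Extending a colouring of a random sample to the whole vertex set is a familiar method in property testing, see~\cite{AS03,GGR}. We need a weighted version that also controls a given set of edges, which may be very sparse. We derive it from a finite de~Finetti lemma. The proof of that lemma is the standard entropy argument by conditioning, which is used for rounding in~\cite{BRS,RT12} and for de~Finetti theorems in~\cite{BGK}.

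We write $\mathbb H$ and $\mathbb I$ for entropy and mutual information, with natural logarithms, and $\TV$ for the total variation distance. Besides their basic properties we use Pinsker's inequality, which says that the relative entropy of $\theta$ with respect to $\theta'$ is at least $2\,\TV(\theta,\theta')^2$; see~\cite{CT}.

\begin{lemma}\label{lm:deFinetti}
Let $q$ and $\ell$ be positive integers and let $t\coloneqq2r\ell^2$. Let $\sX_s=(\sY_s,\sZ_s)$, $s\in[t]$, be an exchangeable sequence of random variables with finite ranges. Suppose that the $\sY_s$ are independent with distribution $\xi$ and that the $\sZ_s$ take values in a set of size at most~$q$. Then there is $k\in[t-r]$ with the following property. If $\theta$ and $\Theta$ are the conditional distributions of $\sX_{k+1}$ and of $(\sX_{k+1},\dots,\sX_{k+r})$ given $\sX_{\le k}\coloneqq(\sX_1,\dots,\sX_k)$, and $\theta_{\sY}$ is the first marginal of~$\theta$, then
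\[
 \mathbb E\,\TV(\Theta,\theta^{\otimes r})\le\sqrt{\frac{r\ln q}{\ell}}\qquad\text{and}\qquad
 \mathbb E\,\TV(\theta_{\sY},\xi)\le\sqrt{\frac{r\ln q}{\ell}}.
\]
\end{lemma}

\bpf Let $h\coloneqq\mathbb H(\sY_1)$ and $h_k\coloneqq\mathbb H(\sX_{k+1}\mid\sX_{\le k})$ for $0\le k<t$. By exchangeability, $h_k$ is non-increasing in~$k$. Also, $h_0\le h+\ln q$ and
\[
 th\le\mathbb H(\sX_1,\dots,\sX_t)\le kh_0+(t-k)h_k.
\]
Hence $h_k\ge h-\ln q$ for all $k\le t/2$. Among the $\ell$ values $k=1,1+r,\dots,1+(\ell-1)r$, there is therefore one with $h_k-h_{k+r-1}\le(2\ln q)/\ell$. Fix it.

All $r$ marginals of $\Theta$ equal $\theta$. So the expected relative entropy of $\Theta$ with respect to $\theta^{\otimes r}$ is $\sum_{s=0}^{r-1}(h_k-h_{k+s})\le(2r\ln q)/\ell$. The expected relative entropy of $\theta_{\sY}$ with respect to $\xi$ is $\mathbb I(\sY_{k+1};\sX_{\le k})$. By exchangeability and the independence of the $\sY_s$,
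\[
 \mathbb I(\sY_{k+1};\sX_{\le k})\le\frac{\mathbb I(\sY_{k+1},\dots,\sY_t\,;\sX_{\le k})}{t-k}\le\frac{k\ln q}{t-k}\le\frac{\ln q}\ell.
\]
Both bounds now follow from the inequalities of Pinsker and Jensen.
\epf

\begin{lemma}\label{lm:lists}
There is $C_1=C_1(r)$ with the following property. Put $p\coloneqq\rho/(r3^r)$, and let $0<\delta\le p^2/100$ and $M\ge(m/\delta)^{C_1}$. Let $G$ be an $\C F_M$-free $r$-graph on an $n$-set $V$ with $Z(V)=\emptyset$. Let $\xi$ be a probability distribution on $V^r$ that is invariant under permutations of the coordinates. Suppose that its marginal $\mu$ on one coordinate satisfies $\mu(v)\ge1/(3n)$ for all $v\in V$. Then there are $i\in I$ and a list assignment $L$ for $P_i$ such that
\begin{enumerate}
\item\label{it:L1} the unsafe edges of $G$ have total weight at most $\delta$;
\item\label{it:L2} with $\xi$-probability at most $\delta$, the $r$ coordinates form an edge of $G$ that is not feasible;
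\item\label{it:L3} each $j\in R_i$ belongs to the lists of at most $(1-2\gamma)n$ vertices.
\end{enumerate}
\end{lemma}

\bpf Put
\[
 \alpha\coloneqq\frac\delta{2rm},\qquad\zeta\coloneqq\alpha^{r+1},\qquad q\coloneqq m^r|I|,\qquad\ell\coloneqq\lceil r\zeta^{-4}\ln q\rceil,\qquad t\coloneqq2r\ell^2.
\]
Since $|I|\le m2^{m^r+m}$, we can choose $C_1$ so that $M\ge rt$.

For every non-empty $S\subseteq V$ with $|S|\le M$, fix a construction on $S$ that contains $G[S]$. Its bottom partition gives an index $i(S)\in I$ and a colouring $\phi_S\colon S\to[m_{i(S)}]$. The colours on every edge of $G[S]$ form an allowed multiset, and no recursive colour is used on all of~$S$.

Let $\sY_1,\dots,\sY_t$ be independent samples from $\xi$, and let $S$ be the set of all their entries. Let $\sZ_s$ record the index $i(S)$ and the $r$ colours that $\phi_S$ gives to the entries of~$\sY_s$. The sequence $\sX_s=(\sY_s,\sZ_s)$ is exchangeable. Let $k$, $\theta$ and $\Theta$ be given by Lemma~\ref{lm:deFinetti}. Write $x_s$ for the first entry of $\sY_s$ and $c_s$ for its colour.

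We first show that no recursive colour takes almost the whole sample. Fix one of the $rt$ entries and condition on its value~$v$. From the other $t-1$ samples, form $t/r$ disjoint groups of size $r-1$. For each group independently, the first entries of its members form an edge with $v$ with probability at least $\rho n^{r-1}(3n)^{1-r}=3rp$. By the Chernoff bound, fewer than $pt$ groups do so with probability at most $\exp(-pt/4)$. We have $t\ge\max\{10^6,p^{-2},r\}$, so $rt\exp(-pt/4)\le t^2\exp(-\sqrt t/4)\le1/2$. Thus, with probability at least $1/2$, every $v\in S$ has at least $pt$ such groups.

Suppose that this happens, and let $j\in R_{i(S)}$. Take $v\in S$ with $\phi_S(v)\ne j$. By~\eqref{eq:star}, each group that forms an edge with $v$ contains an index $s$ with $c_s\ne j$. So there are at least $pt$ such indices. By exchangeability, the event
\[
 \C E\coloneqq\{c_{k+1}=c_{k+2}\in R_{i(S)}\}
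\]
has probability at most $1-p/2$. Therefore $\mathbb P(\C E\mid\sX_{\le k})\le1-p/4$ holds with probability at least~$p/4$. By Markov's inequality, each of the two distances in Lemma~\ref{lm:deFinetti} exceeds $\zeta$ with probability at most~$\zeta$. As $2\zeta<p/4$, we can fix a value of $\sX_{\le k}$ for which
\begin{equation}\label{eq:fixed}
 \TV(\Theta,\theta^{\otimes r})\le\zeta,\qquad\TV(\theta_{\sY},\xi)\le\zeta,\qquad\Theta(\C E)\le1-p/4.
\end{equation}
Since $k\ge1$, this also fixes $i\coloneqq i(S)$.

Let $\nu$ be the distribution of $(x_{k+1},c_{k+1})$ under $\theta$. Permuting the entries of $\sY_{k+1}$ changes neither $S$ nor the probability of the outcome. Hence every other entry of $\sY_{k+1}$, taken with its colour, also has distribution~$\nu$. By~\eqref{eq:fixed}, the marginal of $\nu$ on $V$ is within distance $\zeta$ of~$\mu$. Define
\[
 L(v)\coloneqq\{c\in[m_i]:\nu(v,c)\ge\alpha\mu(v)\}.
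\]
Let $V_0$ consist of the vertices for which this set is empty, and redefine their lists to be~$\{1\}$. We have $\nu(V_0\times[m_i])\le m\alpha\mu(V_0)\le\mu(V_0)/2$, so $\mu(V_0)\le2\zeta$. Moreover,
\begin{equation}\label{eq:offlist}
 \nu\{(v,c):c\notin L(v)\}\le m\alpha.
\end{equation}

Consider the event that $x_{k+1},\dots,x_{k+r}$ form an edge of $G$ whose multiset of colours is not allowed. It has probability $0$ under $\Theta$, and hence at most $\zeta$ under $\theta^{\otimes r}$. Each unsafe edge $e$ disjoint from $V_0$ contributes at least $\alpha^rw(e)$ to the latter probability. So the unsafe edges have total weight at most $\zeta\alpha^{-r}+\mu(V_0)\le3\alpha\le\delta$. This proves~\ref{it:L1}.

If the entries of $\sY_{k+1}$ form an edge that is not feasible, then the colour of one of them is outside its list. By~\eqref{eq:offlist}, this has probability at most $rm\alpha$ under~$\theta$. By~\eqref{eq:fixed}, the probability in~\ref{it:L2} is at most $rm\alpha+\zeta\le\delta$.

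Finally, let $j\in R_i$. By~\eqref{eq:fixed}, we have $\nu(V\times\{j\})^2\le1-p/4+\zeta\le1-p/8$, so $\nu(V\times\{j\})\le1-p/16$. Together with~\eqref{eq:offlist}, this shows that $V'\coloneqq\{v:L(v)\ne\{j\}\}$ satisfies $\mu(V')\ge p/16-m\alpha-\zeta\ge p/32$. Suppose that fewer than $2\gamma n=\rho n/2$ lists miss~$j$. Then each $v\in V'$ is in at least $\rho n^{r-1}/2$ edges whose other vertices all have $j$ in their lists. These edges are unsafe by~\eqref{eq:star}, and their total weight is at least
\[
 \frac1r\cdot\mu(V')\cdot\frac{\rho n^{r-1}}2\cdot(3n)^{1-r}\ge\frac{3p^2}{64}>\delta.
\]
This contradicts~\ref{it:L1} and so proves~\ref{it:L3}.
\epf

\subsection{Key lemma}

\begin{lemma}\label{lm:key}
There is $C_2=C_2(r)$ with the following property. If $M\ge N^{C_2}$ and $G$ is an $\C F_M$-free $r$-graph whose vertex set $V$ is reduced, then $K\beta(V)\le\sigma(V)$.
\end{lemma}

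\bpf We write $x\lesssim y$, or $y\gtrsim x$, if $x\le N^ay$ for some $a$ that depends only on~$r$. Thus $m$, $1/\e$, $1/\rho$, $K$ and all constants depending only on $r$ are $\lesssim1$. Put
\[
 \eta\coloneqq N^{-b}\qquad\text{and}\qquad\delta\coloneqq\eta^{r+1},
\]
where $b=b(r)$ is sufficiently large. None of the exponents hidden in $\lesssim$ below depends on~$b$, so we can take $b$ much larger than all of them. Then we choose $C_2$ so that $M\ge\max\{2r,(m/\delta)^{C_1}\}$.

Suppose that $G$ is a counterexample with $n\coloneqq|V|$ as small as possible, and put $D\coloneqq\beta(V)$. The blowup of a split with $D$ bad edges shows that $\sigma(V)\ge-D$. Hence
\begin{equation}\label{eq:counter}
 -D\le\sigma(V)<KD,
\end{equation}
and so $D\ge1$. If $n<2r$, then $G$ is contained in a construction on $V$. Since $\gamma\le1/(2r)$, its bottom partition is a split with no bad edges, a contradiction. Thus $n\ge2r$ and $Z(V)=\emptyset$. By the minimality of $n$ and Lemma~\ref{lm:surplus}\ref{it:core},
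\begin{equation}\label{eq:ind}
 0\le K\beta(W^\circ)\le\sigma(W^\circ)\le\sigma(W)-|G[W]\setminus G[W^\circ]|\qquad\text{for every $W\subsetneq V$}.
\end{equation}
We will find a split of $V$ with fewer than $D$ bad edges.

\medskip
\noindent\textbf{Step 1: An approximation of bounded depth.}
We build a rooted tree whose \textbf{nodes} are subsets of~$V$. To \textbf{expand} a node $W$, we fix a split $T_W$ of $W^\circ$ with $\beta(W^\circ)$ bad edges, and we let its non-empty recursive parts be the children of~$W$.

The root $V$ is the \textbf{main} node of rank~$0$. Each main node $W$ of rank $k\le m$ is processed as follows. We expand $W$, and we keep expanding those of its descendants that have at least $\tau|W|/2$ vertices. The descendants with fewer than $\tau|W|/2$ vertices that arise in this way are main nodes of rank $k+1$. The main nodes of rank $m+1$ are called \textbf{terminal}. They are the only nodes that are not expanded.

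The \textbf{atoms} are the terminal nodes and, for each expanded node $W$, the non-empty sets among $W\setminus W^\circ$ and the non-recursive parts of~$T_W$. The atoms partition $V$, and each part of each split $T_W$ is a union of atoms.

Let $H$ be the union of the blowups of all the splits~$T_W$. (We do not need $H$ to be a construction.) Call an $r$-subset of $V$ \textbf{void} if it neither belongs to $H$ nor is contained in a terminal node. Let $A\coloneqq H\setminus G$, and let $B$ be the set of void edges of~$G$. We will use two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Whether an $r$-set belongs to $H$, and whether it is void, depend only on the sizes of its intersections with the atoms.
\item\label{P2} An $r$-set with exactly $r-1$ vertices in some node $W$ is void.
\end{enumerate}
The first is clear. For the second, note that any node $W'$ containing the $r$-set is a proper ancestor of~$W$. So $W'$ is not terminal, and one recursive part of $T_{W'}$ contains at least $r-1$ vertices of the set. By~\eqref{eq:star}, the set is not in the blowup of~$T_{W'}$.

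\begin{claim}\label{cl:tree}
The numbers of nodes and of atoms are $\lesssim1$. We have $|A|\lesssim D$ and $D\le|B|\lesssim D$. Every node $W$ satisfies $|Z(W)|\,|W|^{r-1}\lesssim D$.
\end{claim}

\bcpf Let $h\coloneqq\lfloor\tau^{-2}\rfloor$. Since $\gamma\ge2\tau$, we have $(1-\gamma)^h\le\exp(-1/\tau)<\tau/2$. So the nodes expanded while processing one main node lie in at most $h$ generations, with at most $2/\tau$ of them in each generation. They have at most $2mh/\tau\le\tau^{-4}$ children in total. Hence the tree has depth at most $(m+1)h\le K$ and at most $\tau^{-4(m+2)}$ nodes. If all the sets $R_i$ are empty, then the root is the only node. In both cases, the numbers of nodes and atoms are $\lesssim1$.

We show by induction that every node $W$ at depth $k$ satisfies
\[
 \max\{\sigma(W),\,K\beta(W^\circ)\}\le(1+1/K)^kKD.
\]
For the root, this follows from~\eqref{eq:counter}. Let $U$ be a child of~$W$. By~\eqref{eq:ind}, every proper subset of $V$ has non-negative surplus. So Lemma~\ref{lm:surplus}\ref{it:split}, applied to $T_W$, gives $\sigma(U)\le\sigma(W^\circ)+\beta(W^\circ)\le\sigma(W)+\beta(W^\circ)$. Also, $K\beta(U^\circ)\le\sigma(U)$ by~\eqref{eq:ind}. This completes the induction.

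Thus $\sigma(W)\le3KD$ and $\beta(W^\circ)\le3D$ for all nodes~$W$. Lemma~\ref{lm:surplus}\ref{it:split} now gives $|A(T_W)|\lesssim D$ for every expanded $W$, so $|A|\lesssim D$. Let $e\in B$ and let $W$ be the smallest node containing~$e$. Then $W$ is expanded, and $e$ belongs to $B(T_W)$ or to $G[W]\setminus G[W^\circ]$. The latter set is empty if $W=V$, and otherwise has size at most $\sigma(W)$ by~\eqref{eq:ind}. Hence $|B|\lesssim D$. Also, $B\supseteq B(T_V)$, so $|B|\ge D$. The last statement follows from Lemma~\ref{lm:surplus}\ref{it:low} if $W\ne V$, and from $Z(V)=\emptyset$ if $W=V$.
\ecpf

\noindent\textbf{Step 2: Choosing the lists.}
Let $\C S$ consist of all atoms and all non-empty sets $Z(W)$ with $W$ terminal. Let $\xi$ be the average of the following three distributions on~$V^r$:
\begin{itemize}
\item $(v,\dots,v)$ for a uniformly random $v\in V$;
\item $(v,\dots,v)$ for a uniformly random vertex $v$ of a uniformly random member of $\C S$;
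\item a uniformly random ordering of a uniformly random edge of $B$.
\end{itemize}
Its marginal $\mu$ satisfies $\mu(v)\ge1/(3n)$ for all~$v$. By Claim~\ref{cl:tree}, we also have
\begin{align}
 \mu(v)&\gtrsim1/|S|&&\text{for all $v\in S\in\C S$},\label{eq:muS}\\
 |\{e\in B:e\cap U\ne\emptyset\}|&\le3r|B|\,\mu(U)\lesssim\mu(U)D&&\text{for all $U\subseteq V$}.\label{eq:muB}
\end{align}
Let $i$ and $L$ be given by Lemma~\ref{lm:lists}, and write $E\coloneqq E_i$ and $R\coloneqq R_i$. Let $\Gamma$ be the set of edges of $G$ that are unsafe for~$L$. Then $w(\Gamma)\le\delta$, and all but at most $3\delta|B|$ edges of $B$ are feasible for~$L$.

\medskip
\noindent\textbf{Step 3: Cleaning the lists.}
We define two sets of exceptional vertices. For a vertex $v$ in an atom $S$ and a colour $c\in L(v)$, let
\[
 Q(v,c)\coloneqq\{u\in S: c\in L(u)\text{ and }\mu(u)\le\mu(v)\}.
\]
Let $X_1$ consist of the vertices $v$ with $\mu(Q(v,c))<\eta$ for some $c\in L(v)$. For fixed $S$ and $c$, all such vertices belong to the set $Q(v,c)$ of the one with the largest mass. Hence $\mu(X_1)\lesssim\eta$.

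Call a terminal node $W$ \textbf{closed} if there is $j\in R$ such that $L(v)=\{j\}$ for all but at most $\rho|W|/2$ vertices $v\in W$. This colour is unique, and we denote it by~$j_W$. The other terminal nodes are \textbf{open}. Let $X_2$ consist of the vertices $v$ such that $v\in W\setminus Z(W)$ and $L(v)\ne\{j_W\}$ for some closed node~$W$. Such a vertex is in at least $\rho|W|^{r-1}/2$ edges of $G[W]$ whose other vertices all have the list~$\{j_W\}$. These edges belong to $\Gamma$ by~\eqref{eq:star}, and their total weight is $\gtrsim\mu(v)$ by~\eqref{eq:muS}. Hence $\mu(X_2)\lesssim\delta$.

Let $X\coloneqq X_1\cup X_2$. Then $\mu(X)\lesssim\eta$, and~\eqref{eq:muS} gives
\begin{equation}\label{eq:X}
 |S\cap X|\lesssim\eta|S|\qquad\text{for all $S\in\C S$}.
\end{equation}
As $b$ is large, every atom $S$ satisfies $|S\cap X|\le\gamma|S|$, and every atom that meets $X$ has at least $4rm$ vertices.

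For each atom $S$, choose a colour $c_S$ for which the set $S^*\coloneqq\{v\in S\setminus X:c_S\in L(v)\}$ is as large as possible. Then $|S^*|\ge|S|/(2m)$, and $c_W=j_W$ for every closed node~$W$. Define new lists by
\[
 L'(v)\coloneqq\begin{cases}L(v),&\text{if $v\notin X$},\\ \{c_S\},&\text{if $v\in X$ and $S$ is the atom containing $v$}.\end{cases}
\]
Let $\Gamma'$ be the set of edges of $G$ that are unsafe for~$L'$. Let $U_c\coloneqq\{v:c\in L'(v)\}$ for $c\in[m_i]$. Let $J$ be the family of all $r$-subsets of $V$ that have a choice from $L'$ belonging to~$E$.

\begin{claim}\label{cl:J}
We have $D\le|\Gamma'|$. The number of void sets in $J$ is $\lesssim|\Gamma'|$. For every $j\in R$, we have $U_j\ne V$ and $\sigma(U_j)\lesssim|\Gamma'|$.
\end{claim}

\bcpf By Lemma~\ref{lm:lists}\ref{it:L3}, we have $|U_j|\le(1-2\gamma)n+|X|\le(1-\gamma)n$ for all $j\in R$. So every colouring of $V$ from the lists $L'$ gives a split $T$, and $B(T)\subseteq\Gamma'$. Hence $D\le|\Gamma'|$. If $V_1,\dots,V_{m_i}$ are the parts of $T$, then Lemma~\ref{lm:surplus}\ref{it:split} and~\eqref{eq:counter} give
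\[
 \e|A(T)|+\sum_{j\in R}\sigma(V_j)\le KD+|\Gamma'|\lesssim|\Gamma'|.
\]
All terms on the left are non-negative by~\eqref{eq:ind}. Taking a colouring with $V_j=U_j$, we get $\sigma(U_j)\lesssim|\Gamma'|$. Now colour the vertices independently and uniformly from their lists. Each member of $J\setminus G$ belongs to $A(T)$ with probability at least $m^{-r}$, so $|J\setminus G|\lesssim|\Gamma'|$. The remaining void sets of $J$ belong to $B$, and $|B|\lesssim D\le|\Gamma'|$.
\ecpf

\noindent\textbf{Step 4: Counting the unsafe edges.}
We show that $|\Gamma'|\lesssim\eta D$. Every edge of $G$ belongs to $H$, is contained in a terminal node, or belongs to~$B$. We treat these three kinds in turn.

\begin{claim}\label{cl:H}
We have $|\Gamma'\cap H|\lesssim\eta D$.
\end{claim}

\bcpf Let $\C Y$ consist of the members of $H$ that are disjoint from $X$ and unsafe. (On such sets, $L$ and $L'$ agree.) Take $e=\{v_1,\dots,v_r\}\in\C Y$ and colours $c_s\in L(v_s)$ whose multiset is not allowed. We first show that $w(e)$ is large.

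Consider the sequences $(u_1,\dots,u_r)$ of distinct vertices in which $u_s=v_s$ if $\mu(v_s)\ge\eta/(2r)$, and $u_s\in Q(v_s,c_s)$ otherwise. In the second case, $Q(v_s,c_s)$ has mass at least $\eta$ because $v_s\notin X_1$, while each of its vertices has mass less than $\eta/(2r)$. So mass at least $\eta/2$ remains after we exclude the vertices used in other positions. Hence the sum of $\prod_s\mu(u_s)$ over all these sequences is at least $(\eta/(2r))^r$.

Each resulting set $\{u_1,\dots,u_r\}$ belongs to $H$ by~\ref{P1}, is unsafe for $L$, and has weight at most~$w(e)$. In particular, it belongs to $\Gamma\cup A$. Therefore
\[
 \frac1{r!}\left(\frac\eta{2r}\right)^r\le\delta+|A|\,w(e).
\]
Since $\delta=\eta^{r+1}$ and $|A|\lesssim D$, we conclude that $w(e)\gtrsim\eta^r/D$. As $\C Y\cap G\subseteq\Gamma$, it follows that
\begin{equation}\label{eq:Y}
 |\C Y\cap G|\lesssim\delta\eta^{-r}D=\eta D\qquad\text{and}\qquad|\C Y|\le|\C Y\cap G|+|A|\lesssim D.
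\end{equation}

It remains to count the edges of $\Gamma'\cap H$ that meet~$X$. Fix $k\in[r]$ and atoms $S_1,\dots,S_k$, not necessarily distinct, that meet~$X$. Consider the edges $f\cup\{x_1,\dots,x_k\}\in\Gamma'\cap H$ where $f$ is an $(r-k)$-subset of $V\setminus X$ and $x_s\in S_s\cap X$ for all~$s$. Let $z$ be the number of sets $f$ that occur.

For each such $f$, replacing the vertices $x_s$ by any distinct vertices $u_s\in S_s^*\setminus f$ gives a member of~$\C Y$. Indeed, the new set is in $H$ by~\ref{P1}, and it is unsafe because $L'(x_s)\subseteq L(u_s)$. There are at least $|S_s^*|-r\ge|S_s|/(4m)$ options for each~$u_s$. Hence $z\prod_s|S_s|\le r!\,(4m)^r|\C Y|\lesssim D$. By~\eqref{eq:X}, the number of edges under consideration is at most
\[
 z\prod_{s=1}^k|S_s\cap X|\lesssim\eta\,z\prod_{s=1}^k|S_s|\lesssim\eta D.
\]
There are $\lesssim1$ choices for $k$ and the atoms. Together with~\eqref{eq:Y}, this proves the claim.
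\ecpf

\begin{claim}\label{cl:terminal}
Every terminal node $W$ satisfies $|\Gamma'[W]|\lesssim\eta|W|^r$. If $W$ is closed, then $|\Gamma'[W]|\lesssim\eta D$.
\end{claim}

\bcpf Let $S$ be $W$ or $Z(W)$, and suppose that $S\ne\emptyset$. We count the edges of $\Gamma'[W]$ that meet~$S$. Those disjoint from $X$ belong to $\Gamma$, and by~\eqref{eq:muS} each of them has weight $\gtrsim1/(|S||W|^{r-1})$. So there are $\lesssim\delta|S||W|^{r-1}$ of them. By~\eqref{eq:X}, the number of the others is at most
\[
 |S\cap X|\,|W|^{r-1}+|S|\,|W\cap X|\,|W|^{r-2}\lesssim\eta|S||W|^{r-1}.
\]
Taking $S=W$ gives the first bound. If $W$ is closed, then $L'(v)=\{j_W\}$ for all $v\in W\setminus Z(W)$, by the definition of~$X_2$. So every edge of $\Gamma'[W]$ meets $Z(W)$. Taking $S=Z(W)$ and using Claim~\ref{cl:tree} gives the second bound.
\ecpf

\begin{claim}\label{cl:open}
Every open terminal node $W$ satisfies $|W|^r\lesssim|\Gamma'|$.
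\end{claim}

\bcpf The node $W$ has $m+1$ proper ancestors $W'$ that are main nodes, and their intervals $[\,\tau|W'|,\,2|W'|\,]$ are pairwise disjoint. So we can fix one of them such that every colour $c$ satisfies
\[
 |U_c|<\tau|W'|\qquad\text{or}\qquad|U_c|>2|W'|.
\]
Form $W''$ from $W'$ by deleting $W$ and all the sets $U_c$ of the first kind. Then $|W'\setminus W''|\le(m+1)\tau|W'|\le\rho|W'|/2$. Put $x\coloneqq|W||W'|^{r-1}$. It is enough to show that $x\lesssim|\Gamma'|$. Recall that $D\le|\Gamma'|$.

If at least half of the vertices of $W$ belong to $Z(W')$, then $x\lesssim D$ by Claim~\ref{cl:tree}. Otherwise, $G$ has at least $\rho x/4$ edges with one vertex in $W$ and $r-1$ vertices in~$W''$. None of them is contained in a terminal node, so they belong to $B\cup H$. If at least half of them belong to $B$, then again $x\lesssim D$. So we may assume that there are at least $\rho|W'|^{r-1}/8$ sets $f\subseteq W''$ of size $r-1$ such that $f\cup\{u\}\in H$ for some $u\in W$. Since $W$ is an atom, this then holds for all $u\in W$ by~\ref{P1}.

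As $W$ is open and $|W\cap X|\le\rho|W|/4$, for each $j\in R$ there are at least $\rho|W|/4$ vertices $u\in W$ with $L'(u)\ne\{j\}$. Take one of the above sets $f$ and colour it arbitrarily from~$L'$. For at least $\rho|W|/4$ vertices $u\in W$, this colouring extends to a choice for $f\cup\{u\}$ that is not of the form $\multiset{\rep jr}$ with $j\in R$. If this choice is allowed, then $f\cup\{u\}\in J$. If it is not, then $f\cup\{u\}\in\Gamma'\cup A$. Hence
\begin{equation}\label{eq:x}
 \rho^2x/32\le|\Gamma'|+|A|+|J'|,
\end{equation}
where $J'$ consists of the members of $J$ with one vertex in $W$ and $r-1$ vertices in~$W''$.

For each $e\in J'$, fix a colouring of $e$ from $L'$ whose multiset is in $E$, and fix a vertex $y\in e\cap W''$. The colour $c$ of $y$ satisfies $|U_c|>2|W'|$ by the definition of~$W''$. Replacing $y$ by any vertex of $U_c\setminus W'$ gives a member of $J$ with exactly $r-1$ vertices in $W'$, which is void by~\ref{P2}. Each $e\in J'$ gives at least $|W'|$ sets in this way, and each set arises from at most $|W'|$ members of~$J'$. So $|J'|\lesssim|\Gamma'|$ by Claim~\ref{cl:J}. Now~\eqref{eq:x} gives $x\lesssim|\Gamma'|$.
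\ecpf

Claims~\ref{cl:H}--\ref{cl:open} and the inequality $D\le|\Gamma'|$ give $|\Gamma'\setminus B|\lesssim\eta|\Gamma'|$. As $b$ is large, this implies $|\Gamma'\setminus B|\le|\Gamma'|/2$. Therefore
\begin{equation}\label{eq:Gamma}
 |\Gamma'|\le2|B|\lesssim D\qquad\text{and}\qquad|\Gamma'\setminus B|\lesssim\eta D.
\end{equation}
It remains to deal with~$B$. Let $B'$ consist of the edges of $\Gamma'\cap B$ that are disjoint from $X$ and feasible. Then $B'\subseteq\Gamma$. By~\eqref{eq:muB} and the bound from Step~2 on the number of edges of $B$ that are not feasible,
\begin{equation}\label{eq:Bprime}
 |(\Gamma'\cap B)\setminus B'|\lesssim\eta D.
\end{equation}

\begin{claim}\label{cl:boxes}
There is a family of $\lesssim1$ boxes, each of volume $\lesssim D$, such that every edge of $B'$ lies in one of them.
\end{claim}

\bcpf Let $e=\{v_1,\dots,v_r\}\in B'$. Since $e$ is feasible, either $e\in J$ or $e\subseteq U_j$ for some $j\in R$.

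In the first case, take colours $c_s\in L'(v_s)$ whose multiset is in~$E$. Let $C_s$ be the intersection of $U_{c_s}$ with the atom containing~$v_s$. Then $e$ lies in $C_1\times\dots\times C_r$, and there are $\lesssim1$ boxes of this form. Every $r$-set that lies in this box belongs to $J$, and it is void by~\ref{P1}. The box contains at least $\prod_s(|C_s|/(2r))$ sequences of distinct vertices: keep $v_s$ in each position with $|C_s|<2r$ and fill the other positions one at a time. By Claim~\ref{cl:J} and~\eqref{eq:Gamma}, its volume is therefore $\lesssim D$.

In the second case, let $Y_j\coloneqq\{v\in U_j:L'(v)\ne\{j\}\}$. Since $e$ is unsafe, it meets $Y_j$, so it lies in the box $Y_j\times U_j\times\dots\times U_j$. By~\eqref{eq:star}, every edge of $G[U_j]$ that meets $Y_j$ belongs to~$\Gamma'$. Hence
\[
 \rho\,|Y_j\setminus Z(U_j)|\,|U_j|^{r-1}\le\sum_{v\in Y_j}d_{U_j}(v)\le r|\Gamma'|.
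\]
Also, $|Z(U_j)|\,|U_j|^{r-1}\lesssim|\Gamma'|$ by Lemma~\ref{lm:surplus}\ref{it:low} and Claim~\ref{cl:J}. By~\eqref{eq:Gamma}, the volume $|Y_j||U_j|^{r-1}$ is $\lesssim D$.
\ecpf

Let $C_1\times\dots\times C_r$ be one of these boxes; we may assume that it is non-empty. Let $U$ consist of the vertices $v$ such that $v\in C_s$ and $\mu(v)<\eta/|C_s|$ for some~$s$. Then $\mu(U)\le r\eta$, so by~\eqref{eq:muB} there are $\lesssim\eta D$ edges of $B'$ that meet~$U$. Every other edge of $B'$ that lies in the box has weight at least $\eta^r/\prod_s|C_s|\gtrsim\eta^r/D$. Since $w(B')\le\delta$, there are $\lesssim\delta\eta^{-r}D=\eta D$ such edges. Summing over the boxes gives $|B'|\lesssim\eta D$.

Together with~\eqref{eq:Gamma} and~\eqref{eq:Bprime}, this shows that $|\Gamma'|\lesssim\eta D$. Since $b$ is large and $D\ge1$, we get $|\Gamma'|<D$, contradicting Claim~\ref{cl:J}. This proves Lemma~\ref{lm:key}.
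\epf

\subsection{Putting everything together}

\bpf[Proof of Theorem~\ref{th:removal}.] We may make the assumptions of Section~\ref{se:assumptions}. Since $1/\tau=4m(2r)^{2r}\e^{-2}$ and $m/\e\ge2$, we can choose $C=C(r)$ so that the assumed bound on $M$ implies $M\ge N^{C_2}$. This holds both in the general case and when all the sets $R_i$ are empty. Let $G$ be an $\C F_M$-free $r$-graph on~$V$. Lemma~\ref{lm:surplus}\ref{it:core} and Lemma~\ref{lm:key}, applied to $G[V^\circ]$, give
\[
 \sigma(V)\ge\sigma(V^\circ)\ge K\beta(V^\circ)\ge0.
\]
Any construction $H$ attaining $\sigma(V)$ has the required property.
\epf

\bpf[Proof of Theorem~\ref{th:main}.] Choose $C$ so that Theorem~\ref{th:removal} applies with $\e/3$ in place of~$\e$. Let $G$ be an $\C F_M$-free $r$-graph on $n$ vertices and let $H$ be the construction given by that theorem. Put $a\coloneqq|H\setminus G|$ and $b\coloneqq|G\setminus H|$, so that $b\le\e a/3$. Then $a-b\ge0$ and
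\begin{equation}\label{eq:final}
 |G\bigtriangleup H|=a+b\le\frac{1+\e/3}{1-\e/3}\,(a-b)\le(1+\e)\big(|H|-|G|\big)\le(1+\e)\big(\Lambda_{P_I}(n)-|G|\big).
\end{equation}
In particular, $|G|\le\Lambda_{P_I}(n)$, and equality forces $G=H$. Since every construction is $\C F_M$-free, this proves Part~\ref{it:exact}. Part~\ref{it:stab} now follows from~\eqref{eq:final}.
\epf

\section{Concluding remarks}\label{se:conclusion}

The only hypothesis on $P_I$ that remains in Theorem~\ref{th:main} is that $I$ is finite, and for $r\ge3$ it is needed. Given any family $\C F$, take as non-recursive patterns all $r$-graphs whose blowups are all $\C F$-free. It is well known that the Lagrangian of this collection is $\pi(\C F)$; see, for example,~\cite[Section~2]{LiLiu2}. These densities take uncountably many values by~\cite[Theorem~2]{PI14}, while there are only countably many finite families.

We have not determined the right dependence of $M$ on~$m$. If the only pattern is the complete $r$-graph on $[m]$, with $m\ge r$ and no recursive indices, then the complete $r$-graph on $m+1$ vertices shows that $M>m$ is necessary. So our polynomial bound for non-recursive patterns is best possible apart from the exponent. For recursive patterns, the factor $m$ in the exponent comes only from the $m+1$ ranks of main nodes used in Claim~\ref{cl:open}. It would be interesting to decide whether a bound polynomial in $m$ holds in general.

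Finally, Liu and Pikhurko~\cite{LP25} apply their theorem to the shadow densities of near-extremal $3$-graphs. That application uses minimality again, beyond its use in the main theorem, and we have not extended it to arbitrary patterns.

\end{document}
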